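\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The sigma function solution of Somos 5\\ from a single quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hone solved the initial value problem for the Somos 5 recurrence in terms of the
Weierstrass sigma function, by reducing it to the corresponding problem for
Somos 4. We give a short direct proof of his theorem, with the same explicit
parameters. A line through a fixed point of a cubic curve cuts out a quadratic
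polynomial. One value of this quadratic is a quotient of sigma functions, and
another value gives the recurrence. No conservation law and no result on Somos 4
is needed.
\end{abstract}

\section{Introduction}

A Somos 5 sequence is a solution of the recurrence
\begin{equation}\label{s5}
\tau_{n+3}\tau_{n-2}=\al\,\tau_{n+2}\tau_{n-1}+\be\,\tau_{n+1}\tau_n
\end{equation}
with constant coefficients $\al,\be\in\C$. The initial value problem asks for
$\tau_n$ in terms of $\al,\be$ and five non-zero numbers $\tau_0,\dots,\tau_4$.
When all seven equal $1$, the result is the sequence Somos (5),
\begin{equation}\label{somos5}
1,1,1,1,1,2,3,5,11,37,83,274,\ldots .
\end{equation}

Elkies \cite{elkies} expressed (\ref{somos5}) in theta functions. Zagier
\cite{zagier} related it to an elliptic curve by way of the ratios
\begin{equation}\label{hdef}
h_n=\frac{\tau_{n+2}\tau_{n-1}}{\tau_{n+1}\tau_n};
\end{equation}
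see also \cite{dkr}. For a sequence without zeros, division by
$\tau_{n+1}\tau_n$ turns (\ref{s5}) into
\begin{equation}\label{hmap}
h_{n-1}h_nh_{n+1}=\al h_n+\be .
\end{equation}

The general problem was solved by Hone \cite[Theorem 2.9]{hone5}. He finds a
first integral of (\ref{hmap}), and uniformizes its level curves by comparing
zeros, poles and residues of elliptic functions. After rescaling the curve he
shows that the terms of each parity form a Somos 4 sequence. He then applies his
earlier solution of Somos 4 \cite{hone4} twice, and relates the two sets of
constants. The later accounts \cite{heron,harrow} quote the theorem from
\cite{hone5}. Another route, sketched by van der Poorten and Swart
\cite[\S7]{vdps}, rescales the whole sequence to a Somos 4 sequence, so it too
needs the solution of Somos 4 before it yields a formula.

The proof below uses only the following textbook facts (see
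\cite[Chapter VI]{silverman} and \cite[Chapter 20]{ww}). If $g_2^3\neq27g_3^2$,
there is a lattice $\Lambda$ such that $u\mapsto(\wp(u),\wp'(u))$ is a bijection
from $\C/\Lambda$ to the projective cubic
\begin{equation}\label{curve}
E:\qquad y^2=4x^3-g_2x-g_3 .
\end{equation}
The three points in which a line meets $E$, counted with multiplicity, have
parameters whose sum lies in $\Lambda$. The function $\wp$ is even. The sigma
function is odd and entire, vanishes exactly on $\Lambda$, has $\si'(0)=1$, and
satisfies
\begin{equation}\label{add}
\wp(z)-\wp(u)=\frac{\si(u+z)\,\si(u-z)}{\si(u)^2\si(z)^2}.
\end{equation}
Dividing by $u-z$ and letting $u\to z$ gives
\begin{equation}\label{dup}
\si(2z)=-\wp'(z)\,\si(z)^4 .
\end{equation}

Several ingredients come from earlier work. The formulae for the parameters are
Hone's. So is (\ref{Ha}) below, a form of a classical identity, which we prove
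afresh. The plan of exhibiting a solution and then matching its first terms goes
back to Ward \cite{ward}. That the sigma function expression satisfies some
Somos 5 recurrence is also known to follow from Weierstrass's three-term equation
\cite{hone5,harrow}. Up to scale, the form (\ref{shifted}) of the curve and a
version of the factorization (\ref{cut}) occur as the spectral equation of a Lax
pair, in the work of Hone, Roberts and Vanhaecke \cite{hrv} as presented by
Svinin \cite[\S3]{svinin}. Our contribution is to observe that this one
factorization suffices to prove the whole theorem.

The proof consists of Proposition \ref{key} and Theorem \ref{main} in the next
section. The two intermediate results of \cite{hone5}, Theorem 2.7 and
Proposition 2.8, are then recovered as consequences. The third section treats the
example (\ref{somos5}).

\section{Solution of the initial value problem}

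Given $\al,\be,J\in\C$, put
\begin{equation}\label{params}
\begin{aligned}
D&=\be+\al J, &\qquad \la&=\tfrac1{12}(J^2+4\al),\\
g_2&=12\la^2-2JD, & g_3&=4\la^3-g_2\la-D^2 .
\end{aligned}
\end{equation}
In the coordinate $t=x-\la$, the right side of (\ref{curve}) is
$4t^3+12\la t^2+2JDt+D^2$, so the curve reads
\begin{equation}\label{shifted}
E:\qquad y^2=(D+Jt)^2+4t^2(t+\al).
\end{equation}
Suppose that $E$ is elliptic, that is, $g_2^3\neq27g_3^2$. Then $D\neq0$, since
otherwise $t=0$ would be a multiple root. Let $v$ be any parameter of the point
$P$ with $(t,y)=(0,D)$:
\begin{equation}\label{vdef}
\wp(v)=\la,\qquad \wp'(v)=D .
\end{equation}
By (\ref{dup}), $\si(2v)=-D\,\si(v)^4\neq0$. Define
\[
\xi(u)=\wp(u)-\la,\qquad
H(u)=-\frac{\si(u+2v)\,\si(u-v)}{\si(2v)\,\si(u+v)\,\si(u)} .
\]

\begin{prop}\label{key}
As meromorphic functions of $u$,
\begin{align}
\wp'(u)&=D+\bigl(J-2H(u)\bigr)\,\xi(u),\label{Ha}\\
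H(u-v)H(u)&=\wp(2v)-\wp(u)=-\al-\xi(u),\label{Hb}\\
H(u-v)H(u)H(u+v)&=\al H(u)+\be .\label{Hc}
\end{align}
\end{prop}

\begin{proof}
Let $L_h$ be the line $y=D+(J-2h)t$ through $P$. Along it,
\begin{equation}\label{cut}
(D+Jt)^2+4t^2(t+\al)-y^2=4t\,q_h(t),
\end{equation}
where
\[
q_h(t)=t(t+\al)+h(D+Jt)-h^2t .
\]
The line meets $E$ at three points, with parameters $v$, $u$ and $-u-v$ for some
$u$. Hence
\begin{equation}\label{roots}
q_h(t)=\bigl(t-\xi(u)\bigr)\bigl(t-\xi(u+v)\bigr).
\end{equation}

For $h=0$ we have $q_0(t)=t(t+\al)$, so $L_0$ meets $E$ at least twice at $P$.
We may then take $u=v$ in (\ref{roots}), which gives $\xi(2v)=-\al$. This is the
second equality in (\ref{Hb}), and the first is (\ref{add}) with $z=2v$.

Now let $u$ be generic, and let $L_h$ be the line joining $P$ to the point with
parameter $u$. Setting $t=0$ in (\ref{roots}) and using (\ref{add}) twice gives
\[
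Dh=\xi(u)\,\xi(u+v)
=\frac{\si(u+2v)\,\si(u-v)}{\si(v)^4\,\si(u+v)\,\si(u)}=D\,H(u).
\]
So $h=H(u)$, which is (\ref{Ha}). Setting $t=-\al$ in (\ref{roots}) and using
(\ref{Hb}) twice gives
\[
h(\al h+\be)=H(u-v)\,h^2\,H(u+v),
\]
which is (\ref{Hc}).
\end{proof}

\begin{theorem}[Hone]\label{main}
Let $\al,\be\in\C$ and non-zero $\tau_0,\dots,\tau_4\in\C$ be given. Put
\begin{equation}\label{Jdef}
a=\frac{\tau_0\tau_3}{\tau_1\tau_2},\qquad
b=\frac{\tau_1\tau_4}{\tau_2\tau_3},\qquad
J=a+b+\frac{\al(a+b)+\be}{ab},
\end{equation}
and suppose that the curve $E$ defined by (\ref{params}) is elliptic. Then the
initial value problem for (\ref{s5}) is solved, for all $n\in\Z$, by
\begin{equation}\label{sol}
\tau_{2n}=A_+B_+^n\,\frac{\si(u_0+2nv)}{\si(2v)^{n^2}},\qquad
\tau_{2n+1}=A_-B_-^n\,\frac{\si(u_0+(2n+1)v)}{\si(2v)^{n^2}} .
\end{equation}
Here $v$ and $u_0$ are determined modulo $\Lambda$ by (\ref{vdef}) and
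\begin{equation}\label{udef}
\wp(u_0+2v)=\la-\al-ab,\qquad \wp'(u_0+2v)=(\al+ab)(b-a),
\end{equation}
and the constants
\begin{equation}\label{AB}
\begin{aligned}
A_+&=\frac{\tau_0}{\si(u_0)}, &\qquad
B_+&=\frac{\si(2v)\,\si(u_0)\,\tau_2}{\si(u_0+2v)\,\tau_0},\\
A_-&=\frac{\tau_1}{\si(u_0+v)}, &
B_-&=\frac{\si(2v)\,\si(u_0+v)\,\tau_3}{\si(u_0+3v)\,\tau_1}
\end{aligned}
\end{equation}
are finite, non-zero, and related by
\begin{equation}\label{Brel}
B_+/B_-=-\si(2v).
\end{equation}
Conversely, (\ref{sol}) and (\ref{Brel}) define a Somos 5 sequence for every
choice of the seven parameters $g_2,g_3,u_0,v,A_+,A_-,B_+$ with
$g_2^3\neq27g_3^2$ and $A_+A_-B_+\si(2v)\neq0$.
\end{theorem}

\begin{proof}
We begin with the converse. Any such $g_2,g_3,v$ arise from (\ref{params}) and
(\ref{vdef}): put $\la=\wp(v)$ and $D=\wp'(v)\neq0$, and solve in turn for $J$,
$\al$ and $\be$. Write the right sides of (\ref{sol}) as
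$T_n=c_n\,\si(u_0+nv)$. Then
\begin{equation}\label{cn}
\frac{c_{n+2}c_{n-1}}{c_{n+1}c_n}=-\frac1{\si(2v)}
\end{equation}
by (\ref{Brel}), because the left side equals $B_-/B_+$ for odd $n$ and
$B_+/(B_-\si(2v)^2)$ for even $n$. Therefore
\begin{equation}\label{ratio}
\frac{T_{n+2}T_{n-1}}{T_{n+1}T_n}=H(u_0+nv).
\end{equation}
By (\ref{Hc}) these ratios satisfy (\ref{hmap}). So $T_n$ satisfies (\ref{s5})
for generic $u_0$, and by continuity for every $u_0$.

It remains to fit the initial data. Put $s=-\al-ab$. The definition of $J$
rearranges to
\[
D+Js=s(a+b).
\]
In particular $s\neq0$. At $t=s$ the right side of (\ref{shifted}) is
$s^2(a+b)^2-4s^2ab=s^2(a-b)^2$. Hence there is a $w$ with
\[
\xi(w)=s,\qquad \wp'(w)=s(a-b)=D+(J-2b)s,
\]
and $u_0=w-2v$ satisfies (\ref{udef}). The numbers $\wp(v)-\wp(w)=-s$ and
$\wp(2v)-\wp(w)=ab$ are finite and non-zero, so (\ref{add}) shows that
$\si(u_0+nv)\neq0$ for $0\le n\le4$. Now (\ref{Ha}) gives $H(w)=b$, and then
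(\ref{Hb}) gives $H(w-v)=a$.

Define $A_+,A_-,B_+$ by (\ref{AB}), so that $T_n=\tau_n$ for $n=0,1,2$, and
define $B_-$ by (\ref{Brel}). For $n=1,2$ the ratios (\ref{ratio}) equal $a$ and
$b$, whence $T_3=\tau_3$ and $T_4=\tau_4$. Finally, the equation $T_3=\tau_3$ is
the formula for $B_-$ in (\ref{AB}).
\end{proof}

\begin{remark}
Since (\ref{sol}) satisfies the recurrence and has the right initial values, it
agrees with the iterates of (\ref{s5}) in both directions for as long as these
are defined. If a zero term occurs, it continues the sequence past that term. The
seven parameters are independent, because the data
$(\al,\be,\tau_0,\dots,\tau_4)$ that they produce cover a dense open subset of
$\C^7$.
\end{remark}

In \cite{hone5} the base point is specified through $h_{-1},h_0$ rather than
$a=h_1$, $b=h_2$. The next statement shows that the choice of index is immaterial.

\begin{cor}\label{anyn}
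Let $u_n=u_0+nv$. If $\tau_{n-1}\tau_n\tau_{n+1}\neq0$ in (\ref{sol}), then
\begin{equation}\label{points}
\wp(u_n)=\la+\frac{D}{h_{n-1}+h_n-J},\qquad
\wp'(u_n)=\bigl(\wp(u_n)-\la\bigr)(h_{n-1}-h_n).
\end{equation}
If also $h_{n-1}h_n\neq0$, then $J$ is unchanged when $(a,b)$ is replaced by
$(h_{n-1},h_n)$ in (\ref{Jdef}).
\end{cor}

\begin{proof}
We have $h_n=H(u_n)$, and $h_{n-1}=H(u_n-v)=H(-u_n)$ since $\si$ is odd. Adding
and subtracting (\ref{Ha}) at $u=\pm u_n$ gives (\ref{points}). By (\ref{Hb}), the
first of these equations says that $(\al+h_{n-1}h_n)(J-h_{n-1}-h_n)=\be+\al J$.
Solving for $J$ gives the last claim.
\end{proof}

\begin{remark}
Our $g_2,g_3$ are the starred invariants of \cite[Theorem 2.9]{hone5}. The
unstarred parameters there are obtained by choosing $\mu$ with $\mu^4=D$ and
rescaling: the invariants are $\mu^{-4}g_2$ and $\mu^{-6}g_3$, while
$\tilde\la=\mu^{-2}\la$, $\kappa=\mu v$ and $z_0=\mu u_0$. This multiplies the
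values of $\si,\wp,\wp'$ by $\mu,\mu^{-2},\mu^{-3}$ respectively. It turns
(\ref{params}), (\ref{vdef}) and the case $n=0$ of (\ref{points}) into the
defining equations of \cite[Theorem 2.7]{hone5}, signs included. It also turns
$h_n=H(u_n)$ and (\ref{Ha}) into the two expressions given there for the general
solution of (\ref{hmap}).
\end{remark}

\begin{cor}\label{somos4}
The terms of either parity in (\ref{sol}) satisfy the Somos 4 recurrence
\[
\tau_{n+4}\tau_{n-4}=\be^2\,\tau_{n+2}\tau_{n-2}
+\al\,(2\be^2+\al\be J+\al^3)\,\tau_n^2 .
\]
\end{cor}

\begin{proof}
By continuity we may take $u_0$ and $v$ generic. Then (\ref{cn}), (\ref{add}) and
(\ref{dup}) give
\[
\frac{\tau_{n+2}\tau_{n-2}}{\tau_n^2}=\wp(2v)-\wp(u_n),\qquad
\frac{\tau_{n+4}\tau_{n-4}}{\tau_n^2}=\wp'(2v)^2\bigl(\wp(4v)-\wp(u_n)\bigr).
\]
Evaluating (\ref{shifted}) and its derivative at $t=\xi(2v)=-\al$ gives
$\wp'(2v)^2=\be^2$ and $\wp''(2v)=\be J+2\al^2$. The duplication formula
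$\wp(2z)+2\wp(z)=\wp''(z)^2/(4\wp'(z)^2)$ now yields
\[
\be^2\bigl(\wp(4v)-\wp(2v)\bigr)
=\tfrac14(\be J+2\al^2)^2-3\be^2(\la-\al)
=\al\,(2\be^2+\al\be J+\al^3).
\]
Eliminating $\wp(u_n)$ completes the proof.
\end{proof}

\begin{remark}
The theorem in \cite{hone5} concerns an elliptic curve, and its formulae require
$D\neq0$. Our argument also applies when $D\neq0$ and $E$ is singular. In that
case $g_2=4k^4/3$ and $g_3=-8k^6/27$ for some $k$, and we take
$\si(u)=k^{-1}e^{-k^2u^2/6}\sinh ku$ (or $\si(u)=u$ if $k=0$) and
$\wp=-(\log\si)''$. The facts quoted in the introduction then hold on the smooth
part of $E$, with $\Lambda$ the zero set of $\si$. A chord or tangent through
smooth points misses the singular point, so Proposition \ref{key} is unchanged.
Theorem \ref{main} therefore holds provided that the point
$(t,y)=(s,s(a-b))$ is smooth. By (\ref{shifted}) this fails only when $a=b$ and
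$a^3=\al a+\be$, in which case $h_n=a$ for all $n$.
\end{remark}

\section{Example: the sequence Somos (5)}

For (\ref{somos5}) we have $\al=\be=a=b=1$, so that
\[
J=5,\quad D=6,\quad \la=\frac{29}{12},\quad
g_2=\frac{121}{12},\quad g_3=-\frac{845}{216},
\]
and $g_2^3-27g_3^2=612$. The points with parameters $v$ and $u_0+2v$ are
$(x,y)=(29/12,6)$ and $(5/12,0)$, in agreement with \cite[\S3]{hone5}. The
quadratic is
\[
q_h(t)=t^2+(1+5h-h^2)\,t+6h .
\]
At the successive ratios $h_2=1$, $h_3=2$, $h_4=3/2$ it factorizes as
\[
(t+2)(t+3),\qquad (t+3)(t+4),\qquad (t+4)(t+\tfrac94).
\]
Consecutive quadratics share a root, as (\ref{roots}) requires, and these roots
are the numbers $\xi(u_n)=-1-\tau_{n+2}\tau_{n-2}/\tau_n^2$ for $n=2,3,4,5$.
Corollary \ref{somos4} becomes
$\tau_{n+4}\tau_{n-4}=\tau_{n+2}\tau_{n-2}+8\tau_n^2$, which for $n=4$ reads
$11=3+8$.

\section{Conclusions}

Up to an affine change, the ratios $h_n$ of a Somos 5 sequence are the slopes of
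the chords from a fixed point $P$ of a cubic to the points of an orbit under
translation by $P$. The quadratic cut out by such a chord gives the sigma
function formula at $t=0$ and the recurrence at $t=-\al$. The initial data are
fitted by the identity $(a+b)^2-4ab=(a-b)^2$. The conservation of $J$ and the
Somos 4 relations, on which the original proof was built, follow afterwards from
the solution.

\end{document}
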